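# EXTENDED $L^2$ HOMOLOGY AND MORSE INEQUALITIES THROUGH OPERATOR RANGES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Farber's theorem that $L^2$ homology and the Novikov–Shubin invariants are two parts of one homotopy invariant theory with values in an abelian category, and that this theory gives lower bounds for Morse numbers. Objects of the category are treated as quotients of Hilbert spaces by operator ranges. One operator identity then shows both that the category is abelian and that spectral density functions are invariants of its objects.

## §0. Introduction

Farber [F1] enlarged the category $\mathcal H(\mathcal A)$ of Hilbertian modules over a finite von Neumann algebra $\mathcal A$ to a category $\mathcal E(\mathcal A)$. His main result consists of the following assertions.

*The category $\mathcal E(\mathcal A)$ is abelian, its projectives are the Hilbertian modules, and every object splits into a torsion part and a projective part* (2.4 and 3.2 below). *Homology and cohomology of cell complexes, taken in $\mathcal E(\mathcal A)$, are homotopy invariant; the projective part is reduced $L^2$ (co)homology, and the torsion part determines the Novikov–Shubin invariants* (4.3 and 5.4). *The number of generators of this homology bounds the number of critical points of a Morse function from below* (6.2).

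We prove these assertions in their original generality. The further results of [F1] on duality and spectral sequences are not treated.

In [F1] the category comes from a general construction of P. Freyd [Fr]. A direct verification of the axioms, by pullback diagrams and excisions, is outlined there and carried out in [F2, §1]. The invariance of the density function of an object [F1, 4.5] is deduced from the homotopy invariance theorem of M. Gromov and M. Shubin [GS] and from results of J. Lott and W. Lück [LL]. Lück's alternative [L] identifies Hilbert modules with finitely generated projective $\mathcal A$-modules, proves that $\mathcal A$ is semihereditary, and works with finitely presented modules.

The proof below needs none of this. By the factorization lemma of R. Douglas [Do], a morphism of $\mathcal E(\mathcal A)$ is simply a linear map $A/\operatorname{im}\alpha\to B/\operatorname{im}\beta$ induced by an operator $f$. Kernels and cokernels can therefore be found by looking at vectors. If the map is onto, the same lemma gives
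$$1=fu+\beta v .$$
When the map is also injective, $u$ induces its inverse, and this is why the category is abelian. Inserting a spectral projection between $f$ and $u$ compares the two density functions by a Neumann series. This step uses neither a variational principle nor the theorem of Gromov and Shubin, whose version for finitely generated complexes becomes a corollary.

Several ingredients have earlier sources. Formal quotients of Banach spaces are due to L. Waelbroeck; see S.-A. Wegner [W]. The faithful forgetful functor on $\mathcal E(\mathcal A)$ is known and is used, for example, by P. Eyssidieux [E]. Here it serves to prove the basic theorem. The displayed splitting occurs in [F1, 7.4], for a different purpose. The estimate in 4.2 is a relative of the one in [GS], and truncated inverses like our $s$ are standard homotopy operators, cf. [S]. The passage from homology to the Morse inequalities uses polar decomposition, as does [F1, 8.1]; the simplification lies in the theory that precedes this step.

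## §1. Hilbertian modules

**1.1.** Let $\mathcal A$ be a finite von Neumann algebra with a faithful normal trace $\tau$, normalized by $\tau(1)=1$. The objects of $\mathcal H(\mathcal A)$, called *Hilbertian modules*, are the topological $\mathcal A$-modules isomorphic to a closed submodule of some $\ell^2(\mathcal A)^n$. Whenever a scalar product is needed, we take one from such an embedding. The morphisms are the continuous $\mathcal A$-linear maps. We call them *operators*.

We use the following textbook facts [Di]. Closed submodules and their orthogonal complements are Hilbertian modules. Adjoints, bounded Borel functions of self-adjoint operators, and both factors of a polar decomposition are again operators in our sense. The von Neumann dimension $\dim_\tau$ is an additive isomorphism invariant, positive on nonzero modules, with $\dim_\tau\ell^2(\mathcal A)=1$. By polar decomposition, every operator $f:A\to B$ satisfies
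$$\dim_\tau A=\dim_\tau\ker f+\dim_\tau\overline{f(A)}. \tag{1}$$

**1.2. Lemma** (Douglas). *If operators $h:D\to B$ and $\beta:B'\to B$ satisfy $h(D)\subset\beta(B')$, then $h=\beta g$ for some operator $g$.*

*Proof.* Let $g(x)$ be the unique $y\in(\ker\beta)^\perp$ with $\beta y=hx$. Uniqueness makes $g$ an $\mathcal A$-linear map. Its graph is closed, so it is bounded. $\square$

## §2. The extended category

**2.1. Definition** [F1, 2.2]. The objects of $\mathcal E(\mathcal A)$ are the operators. Throughout, we write
$$\mathcal X=(\alpha:A'\to A),\quad \mathcal Y=(\beta:B'\to B),\qquad R=\alpha(A'),\quad S=\beta(B').$$
A morphism $[f]:\mathcal X\to\mathcal Y$ is an operator $f:A\to B$ such that $f\alpha$ factors through $\beta$, taken modulo operators that themselves factor through $\beta$.

This is an additive category. It contains $\mathcal H(\mathcal A)$ as the full subcategory of objects $(0\to A)$.

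**2.2.** Call $A/R$ the *underlying space* of $\mathcal X$. No closure is taken. By Lemma 1.2, $f\alpha$ factors through $\beta$ exactly when $f(R)\subset S$, and $f$ factors through $\beta$ exactly when $f(A)\subset S$. Hence *the morphisms $\mathcal X\to\mathcal Y$ are precisely the linear maps $A/R\to B/S$ induced by operators.* The words injective, surjective and image will refer to these linear maps.

**2.3. Lemma.** *Let $[f]:\mathcal X\to\mathcal Y$ and $[h]:(\delta:D'\to D)\to\mathcal Y$ be morphisms with $\operatorname{im}[h]\subset\operatorname{im}[f]$. Then there are operators $u,v$ with*
$$h=fu+\beta v. \tag{2}$$
*If $[f]$ is injective, or if $D'=0$, then $u$ defines a morphism and $[h]=[f][u]$.*

*Proof.* We have $h(D)\subset f(A)+S$, so Lemma 1.2 applied to $(f,\beta):A\oplus B'\to B$ gives (2). It remains to check that $u\delta(D')\subset R$. This is trivial if $D'=0$. If $[f]$ is injective, then $f^{-1}(S)=R$, while $fu\delta(D')\subset S$ by (2). $\square$

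**2.4. Theorem.** *The category $\mathcal E(\mathcal A)$ is abelian, and passage to the underlying space preserves kernels and cokernels. In particular, the epimorphisms are the surjective morphisms and the monomorphisms are the injective ones.*

*Proof.* Let $[f]:\mathcal X\to\mathcal Y$ be a morphism.

The object $((f,\beta):A\oplus B'\to B)$ has underlying space $B/(f(A)+S)$. A morphism out of $\mathcal Y$ that kills $\operatorname{im}[f]$ descends uniquely to this space, where it is induced by the same operator. So this object is the cokernel.

For the kernel, consider the closed submodule
$$K=\{(a,b)\in A\oplus(\ker\beta)^\perp:\ fa=\beta b\}.$$
The projection $k:K\to A$ is injective with range $f^{-1}(S)\supset R$. By Lemma 1.2, $\alpha=k\gamma$ for some operator $\gamma$. Then $[k]:(\gamma:A'\to K)\to\mathcal X$ is injective, and its image $f^{-1}(S)/R$ is the kernel of the linear map $[f]$. Lemma 2.3 gives the universal property.

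A bijective morphism is invertible, by Lemma 2.3 with $h=1$. The canonical morphism $\operatorname{Coim}[f]\to\operatorname{Im}[f]$ is bijective, because its underlying map is the corresponding canonical map of vector spaces. It is therefore an isomorphism. $\square$

## §3. Torsion and projective parts

**3.1. Definition.** The *torsion part* and the *projective part* of $\mathcal X$ are
$$T(\mathcal X)=(\alpha:A'\to\overline R),\qquad P(\mathcal X)=A/\overline R .$$
We call $\mathcal X$ *torsion* if $P(\mathcal X)=0$.

**3.2. Theorem.**

(a) *$T$ and $P$ are functors, and the natural sequence $0\to T(\mathcal X)\to\mathcal X\to P(\mathcal X)\to0$ is exact and splits.*

(b) *An object is projective if and only if it is isomorphic to a Hilbertian module.*

(c) *Torsion objects are closed under quotients, extensions and subobjects. In particular, they form an abelian subcategory.*

*Proof.* (a) By continuity, $f(R)\subset S$ implies $f(\overline R)\subset\overline S$. The splitting comes from $A=\overline R\oplus R^\perp$.

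(b) Hilbertian modules are projective by Lemma 2.3. If $\mathcal X$ is projective, the surjection $A\to\mathcal X$ has a section. The section is injective and sends $T(\mathcal X)$ into $T(A)=0$. Hence $\mathcal X\simeq P(\mathcal X)$.

(c) By (a), an object is torsion exactly when all its morphisms to Hilbertian modules vanish. This settles quotients and extensions.

Let $\mathcal X$ be a subobject of a torsion object $\mathcal Y$. By (a) there is an injective morphism $[f]:P(\mathcal X)\to\mathcal Y$. The operator $(f,\beta):P(\mathcal X)\oplus(\ker\beta)^\perp\to B$ is then injective. Since $\overline S=B$, formula (1) gives $\dim_\tau(\ker\beta)^\perp=\dim_\tau B$. Thus $\dim_\tau P(\mathcal X)=0$. $\square$

## §4. Density functions

**4.1.** For $\lambda\ge0$ let $E^\alpha_\lambda$ be the spectral projection of $\alpha\alpha^*$ for $[0,\lambda^2]$. The *spectral density function* of $\mathcal X$ is
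$$F_{\mathcal X}(\lambda)=\dim_\tau E^\alpha_\lambda A .$$
For positive injective $\alpha$ this is the function of [F1, 4.4]. Since $\ker\alpha\alpha^*=R^\perp$, we have $F_{\mathcal X}=\dim_\tau P(\mathcal X)+F_{T(\mathcal X)}$.

For each $\lambda>0$ there is an operator $s:A\to A'$ such that
$$\alpha s=1-E^\alpha_\lambda,\qquad \|s\|\le\lambda^{-1}. \tag{3}$$
Indeed, take $s=\alpha^*\theta(\alpha\alpha^*)$, where $\theta(x)=1/x$ for $x>\lambda^2$ and $\theta(x)=0$ otherwise. Then $s^*s=\theta(\alpha\alpha^*)$, which gives the bound.

**4.2. Lemma.** *If $[f]:\mathcal X\to\mathcal Y$ is surjective, there is $c\ge1$ such that $E^\beta_\lambda f$ maps $E^\alpha_{c\lambda}A$ onto $E^\beta_\lambda B$ for $0<\lambda\le1/c$. Consequently $F_{\mathcal Y}(\lambda)\le F_{\mathcal X}(c\lambda)$ for these $\lambda$.*

*Proof.* Write $f\alpha=\beta g$ and, by Lemma 2.3, $1=fu+\beta v$. Put $c=1+\|v\|+\|g\|\,\|u\|$. Take $s$ as in (3), with $c\lambda$ in place of $\lambda$, and put $t=v+gsu$. Then
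$$fE^\alpha_{c\lambda}u=fu-f\alpha su=1-\beta t .$$
Since $c\lambda\le1$, we have $\|t\|\le(c-1)/(c\lambda)<1/\lambda$. Also $\|E^\beta_\lambda\beta\|\le\lambda$. So on $E^\beta_\lambda B$ the operator
$$E^\beta_\lambda fE^\alpha_{c\lambda}u=1-E^\beta_\lambda\beta t$$
is at distance less than $1$ from the identity. It is therefore invertible, which proves surjectivity. The inequality follows from (1). $\square$

Functions $F$ and $G$ are *dilatationally equivalent* if $F(\lambda/c)\le G(\lambda)\le F(c\lambda)$ for some $c\ge1$ and all small $\lambda>0$. The *Novikov–Shubin invariant* of a nonzero torsion object is
$$\operatorname{ns}(\mathcal X)=\liminf_{\lambda\to0^+}\frac{\ln F_{\mathcal X}(\lambda)}{\ln\lambda}.$$
Here $F_{\mathcal X}(\lambda)>0$ for $\lambda>0$, since otherwise (3) would make $\alpha$ surjective.

**4.3. Corollary.** *The number $\dim_\tau P(\mathcal X)$ and the dilatational classes of $F_{\mathcal X}$ and $F_{T(\mathcal X)}$ depend only on the isomorphism class of $\mathcal X$. So does $\operatorname{ns}(T(\mathcal X))$, when $T(\mathcal X)\neq0$.*

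*Proof.* Recall that $P$ and $T$ are functors, and apply Lemma 4.2 to an isomorphism and to its inverse. The identity morphism covers a change of scalar products. $\square$

## §5. Extended homology of cell complexes

**5.1.** Let $C$ be a chain complex in $\mathcal H(\mathcal A)$ with differentials $d_i:C_i\to C_{i-1}$. Put $Z_i=\ker d_i$ and $R_i=d_{i+1}(C_{i+1})$. By Theorem 2.4, its homology in $\mathcal E(\mathcal A)$ is
$$\mathcal H_i(C)=(d_{i+1}:C_{i+1}\to Z_i),$$
and the underlying space is the ordinary homology $Z_i/R_i$.

The projective part $Z_i/\overline{R_i}$ is the reduced $L^2$ homology. The torsion part is $(d_{i+1}:C_{i+1}\to\overline{R_i})$. Its density function is the dimension of the spectral subspace of $d_{i+1}d_{i+1}^*$ for $(0,\lambda^2]$. By polar decomposition, one may equally use $d_{i+1}^*d_{i+1}$. This is the function that defines the Novikov–Shubin invariant of $d_{i+1}$.

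Cochain complexes are included by reversing the numbering.

**5.2. Proposition.** *Put $|d_i|=(d_i^*d_i)^{1/2}$ and $\alpha_i(y,x)=d_{i+1}y+|d_i|x$. Then*
$$\mathcal H_i(C)\oplus T(\mathcal H_{i-1}(C))\ \simeq\ (\alpha_i:C_{i+1}\oplus C_i\to C_i),$$
*and $\alpha_i\alpha_i^*$ is the Laplacian $\Delta_i=d_{i+1}d_{i+1}^*+d_i^*d_i$.*

*Proof.* In the polar decomposition $d_i=w|d_i|$, the operator $w$ vanishes on $Z_i$ and maps $Z_i^\perp$ isometrically onto $\overline{R_{i-1}}$. Let $p$ be the orthogonal projection onto $Z_i$. Then
$$U=(p,w):C_i\to Z_i\oplus\overline{R_{i-1}}$$
is unitary, and $U\alpha_i=d_{i+1}\oplus d_i$. Thus $[U]$ is the required isomorphism. The formula for $\alpha_i\alpha_i^*$ is immediate. $\square$

**5.3.** Let $X$ be a connected CW complex with finitely many cells in each dimension, and let $\pi=\pi_1(X)$. Let $M$ be a Hilbertian module with a right action of $\pi$ by operators, not necessarily unitary. Define
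$$\mathcal H_i(X,M)=\mathcal H_i\big(M\otimes_\pi C_*(\tilde X)\big).$$
If instead $\pi$ acts on the left and $\mathcal A$ on the right, define $\mathcal H^i(X,M)$ from the cochain complex $\operatorname{Hom}_\pi(C_*(\tilde X),M)$. This complex is made a complex of left modules by $a\cdot x=xa^*$.

**5.4. Theorem (Homotopy invariance).** *A homotopy equivalence $X\to Y$ of such complexes, used to identify their fundamental groups, induces natural isomorphisms*
$$\mathcal H_i(X,M)\simeq\mathcal H_i(Y,M),\qquad \mathcal H^i(Y,M)\simeq\mathcal H^i(X,M).$$
*Consequently the following are homotopy invariants: the reduced $L^2$ homology and cohomology, the dilatational classes of the density functions of the differentials and the Laplacians, and the Novikov–Shubin invariants.*

*Proof.* A based cellular approximation of the map induces a chain homotopy equivalence $C_*(\tilde X)\to C_*(\tilde Y)$ over $\mathbb C[\pi]$, unique up to chain homotopy. Both constructions in 5.3 are additive functors from finitely generated free $\mathbb C[\pi]$-modules to $\mathcal H(\mathcal A)$. They therefore give chain homotopy equivalences consisting of operators. These induce bijections of ordinary homology, which are isomorphisms in $\mathcal E(\mathcal A)$ by Theorem 2.4.

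The consequences follow from 3.2(a), 4.3, 5.1 and 5.2. $\square$

## §6. Application: Morse inequalities

**6.1. Definition** [F1, 7.2]. The *minimal number of generators* $\mu(\mathcal X)$ is the least $n$ for which there is an epimorphism $\ell^2(\mathcal A)^n\to\mathcal X$.

**6.2. Theorem.**

(a) *If $C$ is a chain complex in $\mathcal H(\mathcal A)$ and $C_i\simeq\ell^2(\mathcal A)^n$, then*
$$\dim_\tau C_i=n\ \ge\ \mu\big[\mathcal H_i(C)\oplus T(\mathcal H_{i-1}(C))\big].$$

(b) *Let $X$ be a closed connected manifold, and let $V\ne0$ be a finite-dimensional representation of $\pi=\pi_1(X)$. Regard $M=\ell^2(\pi)\otimes_{\mathbb C}V$ as a module over the group von Neumann algebra $\mathcal N(\pi)$, with the diagonal right action of $\pi$. If a Morse function on $X$ has $m_i$ critical points of index $i$, then*
$$m_i\ \ge\ (\dim_{\mathbb C}V)^{-1}\,\mu\big[\mathcal H_i(X,M)\oplus T(\mathcal H_{i-1}(X,M))\big].$$

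*Proof.* (a) Proposition 5.2 exhibits the object in brackets as a quotient of $C_i$.

(b) The manifold $X$ is homotopy equivalent to a CW complex $Y$ with exactly $m_i$ cells of dimension $i$ for every $i$ [M, Theorem 3.5]. As Hilbertian modules,
$$M\otimes_\pi C_i(\tilde Y)\simeq M^{m_i}\simeq\ell^2(\pi)^{m_i\dim V}.$$
Apply (a) and Theorem 5.4. $\square$

This completes the proof of the assertions listed in §0. As a by-product, Lemma 4.2 also shows how to compute the lower bound.

**6.3. Proposition.** *$\mu(\mathcal X)$ is the least $n$ such that, for some $\lambda>0$, the Hilbertian module $E^\alpha_\lambda A$ is a quotient of $\ell^2(\mathcal A)^n$. In Theorem 6.2 one may take the spectral subspaces of $\Delta_i$ for $[0,\lambda^2]$ as these modules.*

*Proof.* By (3), $(1-E^\alpha_\lambda)A\subset R$, so $E^\alpha_\lambda A\to\mathcal X$ is surjective for every $\lambda>0$. Conversely, if $\ell^2(\mathcal A)^n\to\mathcal X$ is surjective, Lemma 4.2 shows that $\ell^2(\mathcal A)^n$ maps onto $E^\alpha_\lambda A$ for small $\lambda$. The last assertion follows from Proposition 5.2. $\square$
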